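\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Diffusive Splitting of Fronts with Several Relaxation Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Most accounts of rapid solidification take for granted that a front has a
velocity. When no heat or impurity has to be carried away, a fixed
free-energy difference pushes against a fixed friction, and the stable phase
should advance steadily. A complex fluid, however, orders in several ways at
once, each with its own relaxation time. How slowly can such a front move,
and which phases can grow inside it? The answer comes in two parts. The first
is a short and general bound. The second is a kind of front splitting that
attains the exponent in this bound and that the accepted criterion forbids.

The setting is the Landau-Ginzburg equation for $n$ nonconserved order
parameters,
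\begin{equation}
\Gamma q_t=q_{xx}-\nabla f(q),\qquad
\Gamma={\rm diag}(\tau_1,\dots,\tau_n). \label{model}
\end{equation}
Any constant, symmetric, positive stiffness and friction matrices can be
brought to this form. Phases are local minima of the smooth function $f$.
Phase 2 is the global minimum, phase 0 is metastable, and
$\Delta=f_0-f_2>0$. By a front, I mean a bounded smooth solution that tends
exponentially, with its derivatives, to phase 2 as $x\to-\infty$ and to phase
0 as $x\to+\infty$. Its advance $X(t)$ is the farthest point $x\geq0$ that the
region $f<f_0$ has reached by time $t$ (zero if there is none).

In 1991, Bechhoefer, L\"owen, and Tuckerman \cite{blt,tb} showed that a front
can split in two and leave a widening layer of a metastable phase 1.
Bechhoefer's review \cite{review} places the effect in a larger picture, where
the slowest relaxation sets a scale for front velocities. It gives
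$v_{10}>v_{21}$ as a necessary condition for splitting. I take $v_{ij}$ in
the sense that makes this a prediction: the velocity of a steady front with
phase $i$ behind and phase $j$ ahead. Equation (\ref{model}) implies
\begin{equation}
\partial_x\left(\tfrac12|q_x|^2-f\right)=q_x\cdot\Gamma q_t, \label{stress}
\end{equation}
so that $v_{ij}\int q_x\cdot\Gamma q_x\,dx=f_j-f_i$. A phase with $f_1>f_0$
therefore has $v_{10}<0<v_{21}$, and both edges should eat it away.

Rigorous work has supported this picture, apart from the borderline case of
equal velocities. For one order parameter, convergence to a stack of steady
fronts goes back to Fife and McLeod \cite{fife} and has grown into the theory
of ``propagating terraces'' \cite{dgm}. The strongest result I know for
systems is Risler's \cite{risler}. For generic, coercive $f$, every solution
joining nondegenerate minima approaches stacks of steady fronts, ordered by
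velocity, with a pattern of stationary profiles between them. This theorem
requires all the $\tau_j$ to be equal. For unequal $\tau_j$, Risler has proved
an upper bound on the invasion speed and has described relaxation between
phases of equal free energy \cite{relax}. Other kinds of splitting are known
when mass or heat must diffuse \cite{evans,soule,glasner}, but
Eq.~(\ref{model}) has no such conserved field.

I shall prove two statements about unequal relaxation times.

\medskip
(A) {\it Every front obeys $X(t)\geq\sqrt{t/\tau_{\max}}-C$, where $C$ is
fixed by the initial state.}

\medskip
(B) {\it For every $\delta\in(0,1)$, there is a model (\ref{model}) with all
$\tau_j\in\{1-\delta,1,1+\delta\}$, and with $f$ smooth and equal to $|q|^2$
outside a ball, that has the following properties. Phases 2 and 0 are
nondegenerate minima, phase 1 is a torus of minima, and $f_2<f_0<f_1$. There
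is a front with edges at
\[
X_L=c_L\sqrt t,\qquad X_R=c_R\sqrt t,\qquad 0<c_L<c_R,
\]
and $X(t)=X_L+O(1)$. Uniformly in time, it approaches phase 2 behind $X_L$
and phase 0 ahead of $X_R$. Between the edges, it approaches a twisted state
that can be arranged to lie as close to phase 1 as one likes.}
\medskip

Thus the splitting condition is not necessary, and a front under a constant
driving force can have zero asymptotic velocity. The exponent $1/2$ in (A) is
optimal, however small the spread of relaxation times.

To see what is special about equal times, consider first a fluid with a
{\bf single relaxation time} $\tau$. The argument here is known
\cite{fife,muratov,risler08}. The weighted free energy
$F_\lambda=\int e^{\lambda x}(\frac12|q_x|^2+f-f_0)\,dx$ is initially negative
for small $\lambda>0$, and Eq.~(\ref{stress}) gives
\[
\tau\dot F_\lambda=\lambda^2F_\lambda
-\int e^{\lambda x}|\tau q_t+\lambda q_x|^2dx .
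\]
Since $F_\lambda\geq-\Delta e^{\lambda X}/\lambda$, we find
$X\geq\lambda t/\tau-{\rm const}$. No genericity is needed, so (B) is
impossible for any $f$ when $\delta=0$.

With {\bf several relaxation times}, the square cannot be completed, but the
ordinary free energy still decreases. Let
\[
F=\int\left(\tfrac12|q_x|^2+f-f_{\rm step}\right)dx,\qquad
\dot F=-\int q_t\cdot\Gamma q_t\,dx,
\]
where $f_{\rm step}$ equals $f_2$ for $x<0$ and $f_0$ for $x>0$. Fix a time
$T$ and put $G(t)=F(t)+\Delta\,X(T)$. For $t\leq T$, we have $f\geq f_2$
everywhere and $f\geq f_0$ beyond $X(T)$. Hence
$G\geq\frac12\int|q_x|^2dx$. Integrating Eq.~(\ref{stress}) and using the
Schwarz inequality,
\[
\Delta^2=\left(\int q_x\cdot\Gamma q_t\,dx\right)^2
\leq-2\tau_{\max}\,G\dot G .
\]
Therefore $G(0)^2\geq\Delta^2T/\tau_{\max}$, which is (A), with
$C=F(0)/\Delta$. (The use of Eq.~(\ref{stress}) together with the dissipation
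is familiar from work on wells of equal depth \cite{bos,relax}.) Notice that
the leading term depends only on the smallest diffusivity, $1/\tau_{\max}$.

Equation (\ref{stress}) suggests how a front might be this slow: it could
store more and more gradient energy and drag it along. The mechanism is
clearest in a {\bf twisted layer with sharp edges}, which can be solved
exactly. Suppose that phase 1 has two soft angles
$\theta=(\theta_1,\theta_2)$, with elastic energy $\frac12|\theta_x|^2$ and
relaxation times $\tau_1<\tau_2$. In the layer,
$\tau_j\theta_{j,t}=\theta_{j,xx}$. Each edge anchors one combination of the
angles, exerts no torque along the remaining direction, and is in mechanical
equilibrium:
\begin{equation}
\begin{array}{llll}
X_L:\quad&\theta_2=\theta_1,\quad&\theta_{1,x}+\theta_{2,x}=0,\quad&
\frac12|\theta_x|^2=f_1-f_2,\\[2pt]
X_R:&\theta_2=p\,\theta_1,\quad&\theta_{1,x}+p\,\theta_{2,x}=0,\quad&
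\frac12|\theta_x|^2=f_1-f_0 .
\end{array} \label{bc}
\end{equation}
Here $p>1$. For example, $p=2$ describes one modulation locking to the second
harmonic of another. I claim that, for $f_1>f_0$, there is a solution with
$X_L,X_R\propto\sqrt t$ whenever
\begin{equation}
\frac{f_1-f_2}{f_1-f_0}>
\frac{2}{p^{-2\tau_1/(\tau_2-\tau_1)}+p^{-2\tau_2/(\tau_2-\tau_1)}} .
\label{threshold}
\end{equation}
For $p=2$ and $\tau_2=2\tau_1$, the right-hand side is $32/5$.

To check this, put $L=X_R-X_L$, $\xi=(x-X_L)/L$, and
$\theta=L\,\vartheta(\xi)$. Take $\mu=L\dot L$ and
$\Pi=L(\dot X_L+\dot X_R)/2$ to be positive constants. Each component obeys
\[
\vartheta''+\tau\left[\Pi+\mu(\xi-\tfrac12)\right]\vartheta'
=\tau\mu\,\vartheta .
\]
Differentiating once shows that $\vartheta''$ is proportional to
$\omega(\xi)=\exp[-\tau\Pi\xi+\tau\mu\xi(1-\xi)/2]$. Let $C$ and $S$ be the
solutions with initial data $(1,0)$ and $(0,1)$ at $\xi=0$. At $\xi=1$, their
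Wronskian is $w=e^{-\tau\Pi}$, and
\begin{align*}
C&=1+\tau\mu\int_0^1(1-\xi)\,\omega\,d\xi, &
C'&=\tau\mu\int_0^1\omega\,d\xi,\\
S&=w+\tau(\Pi+\mu/2)\int_0^1\xi\omega\,d\xi, &
S'&=w+\tau\mu\int_0^1\xi\omega\,d\xi .
\end{align*}
The linear conditions at $X_L$ give $\vartheta_1=c_1C_1+c_2S_1$ and
$\vartheta_2=c_1C_2-c_2S_2$. Those at $X_R$ become
\[
c_1(C_2-pC_1)=c_2(S_2+pS_1),\qquad c_1(C_1'+pC_2')=c_2(pS_2'-S_1'),
\]
and they have a nonzero solution precisely when
\begin{equation}
C_2S_1'+S_2C_1'+p^2(C_1S_2'+S_1C_2')-p(w_1+w_2)=0 . \label{det}
\end{equation}
At fixed $\Pi$, the left side increases strictly and without bound with
$\mu$, starting from $(p-1)(pw_2-w_1)$. There is thus one positive root
$\mu(\Pi)$ if $\Pi>\Pi^*=\ln p/(\tau_2-\tau_1)$, and none otherwise. The root
is continuous in $\Pi$ and vanishes as $\Pi\to\Pi^*$.

It remains to match the stresses. The ratio
$|\vartheta'(0)|^2/|\vartheta'(1)|^2$ is finite and continuous, since
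$c_1C_1'+c_2S_1'$ and $c_1C_2'-c_2S_2'$ cannot both vanish. As $\Pi\to\Pi^*$,
it tends to $2/(w_1^2+w_2^2)$, the right side of (\ref{threshold}). As
$\Pi\to\infty$, Eq.~(\ref{det}) gives $S_1'\leq p(w_1+w_2)$, so that $\mu$ is
exponentially small. Then $C_j\to1$, while $S_j$, $S_j'$, $C_j'$, and $c_1/c_2$
tend to zero, and the ratio diverges. Every value allowed by
(\ref{threshold}) is therefore attained, and scaling $\vartheta$ satisfies
both stress conditions. Clearly $\dot X_R>0$. The trailing edge advances too,
because
\[
0<\frac{d}{dt}\int\tfrac12|\theta_x|^2dx
\leq(f_1-f_2)\dot X_L-(f_1-f_0)\dot X_R .
\]

Physically, the two twists decay at different rates across the moving layer.
Their ratio changes until it suits the anchoring at the leading edge, and the
remaining stress pushes that edge into phase 0. Meanwhile, the free angles
keep turning and wind up new twist. The layer thickens, its drag grows, and
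the front slows down.

This example assumes sharp edges and so does not prove (B). My last case is
the {\bf smooth model} itself. I first construct a trial front that nearly
solves an equation with one relaxation time. I then absorb the error into a
small, state-dependent change in the friction. Finally, I make the friction
constant by adding order parameters. The idea of using Nash's embedding
theorem to design a potential around a chosen solution is due to Tao
\cite{tao}, who applied it to Hamiltonian equations.

Set $P=10/\delta$. A small constant $\kappa$ will be chosen next. The front
velocity $s$ is then made small by starting at a late time. Constants in
$O(\cdot)$ may depend on $P$; those in $O_\kappa(\cdot)$ may also depend on
$\kappa$. All auxiliary functions are smooth.

We begin with an {\bf auxiliary order parameter} $\phi$. Let $\Sigma$ be the
plane with metric $dr^2+\varrho(r)^2d\theta^2$, where $\varrho$ is
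nondecreasing, $\varrho=r$ for $r\leq\frac12$, and $\varrho=1$ for $r\geq2$.
This is a cylinder closed by a flat cap. Let $\phi=(r_a,a;r_b,b;u,z)$ range
over the part $N$ of $\Sigma\times\Sigma\times S^1\times\mathbb R$ where
$\max(r_a,r_b)>2$, with the product metric $g$. The angles $a$ and $b$ will
carry the twist, while $u$ and $z$ will record position in the layer and
velocity.

Choose $W(r)$ equal to $r^2/2$ for $r\leq\frac12$, equal to $(r-3)^2/2$ for
$r\geq2$, and positive in between. Let $R(y)$ be the gentle kink from 0 to 3
defined by
\[
R'=\kappa\sqrt{2W(R)},\qquad R(0)=\kappa^2 .
\]
Let $\chi(r)$ fall from 1 for $r\leq R(1)$ to 0 for $r\geq R(2)$. Let $U(a)$
be even and $2\pi$-periodic, equal to $(a^2-1)/2$ for $|a|\leq\frac12$,
increasing on $(0,1)$, and zero on $[1,\pi]$. The potential is
\begin{align*}
V={}&\kappa^2\left[W(r_a)+W(r_b)+z^2/2\right]
+\chi(r_b)\left[U(a)+1-\cos u\right]\\
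&+\chi(r_a)\left[e^{-2P}U(b)+1+\cos u\right].
\end{align*}
Its unique global minimum $\phi_2$ has $r_b=0$, $r_a=3$, $a=u=z=0$, and
$V=-\frac12$. A second minimum $\phi_0$ has $r_a=0$, $r_b=3$, $b=z=0$,
$u=\pi$, and $V=-\frac12e^{-2P}$. Both are nondegenerate. There is also a
torus $\mathcal T$ of local minima, where $r_a=r_b=3$, $z=0$, and $V=0$.

For the {\bf trial front}, put
\[
s=(2\kappa t)^{-1/2},\quad X_L=\frac1{\kappa s},\quad L=\frac Ps,\quad
y=x-X_L,\quad \eta=sy .
\]
Then $\dot X_L=s$, $\dot s=-\kappa s^3$, and $X_R=X_L+L=(1+\kappa P)X_L$. Let
$A(y;s)$ and $B(y;s)$ be the increasing solutions of
\begin{align*}
A''+sA'&=U'(A), & A(-\infty)&=0, & A(0)&=1,\\
B''+sB'&=e^{-2P}U'(B), & B(0)&=-1, & B(+\infty)&=0 .
\end{align*}
They are branches of the invariant manifolds of a saddle and depend smoothly
on small $s$. Their slopes $k_A(s)$ and $k_B(s)$ at $y=0$ satisfy $k_A(0)=1$
and $k_B(0)=e^{-P}$. Choose $\beta(\eta)$ rising from 0 for $\eta\leq1$ to
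$\pi/2$ for $\eta\geq P-1$, with $0\leq\beta'\leq2/P$.

Set $a=A(y;s)$ for $y\leq0$ and $b=B(y-L;s)$ for $y\geq L$. Continue these
across the layer by
\begin{equation}
a_y=k_Ae^{-\eta}\cos\beta,\qquad b_y=k_Be^{P-\eta}\sin\beta ,
\label{twist}
\end{equation}
and keep each constant in $y$ beyond it. The joins are smooth, because near
each edge (\ref{twist}) solves the same equation as $A$ or $B$. Next, set
\[
r_b=R(y),\qquad r_a=R(L-y),\qquad z=s\,r_ar_b .
\]
Choose $Y(y)$ equal to 0 for $y\leq2$ and to $y$ for $y\geq y_*$, with
$|Y''|\leq\kappa$. Take $y_*$ large enough that $R(y_*)>2$. Put
$u=\pi Y(y)/L$ for $y\leq L/2$ and $u=\pi-\pi Y(L-y)/L$ for $y\geq L/2$.

Now compute the error
\[
\mathcal R=\nabla_x\phi_x-\phi_t-\nabla V,\qquad
\phi_t=-s\phi_y+\dot s\,\partial_s\phi ,
\]
where $\nabla_x$ is the covariant derivative. For small $s$, an angle varies
with $x$ only where its radius exceeds 2, so no Christoffel terms arise.
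Wherever $\chi'\neq0$, the bracket multiplying $\chi$ vanishes. The force on
$u$ vanishes everywhere. The force on $a$ vanishes for $y\geq0$, since
$1\leq a<\pi$ until $\chi(r_b)$ has dropped to zero. Likewise, the force on
$b$ vanishes for $y\leq L$.

Apart from the term containing $\beta'$, what remains is small. The kinks
contribute $sR'=O(\kappa s)$, the field $u$ contributes
$\pi sY''/P=O(\kappa s)$, and $z$ contributes $O(\kappa^2s)$, all up to
$O_\kappa(s^2)$. In the layer, $a-1$ and $b+1$ are $1/s$ times smooth functions
of $(\eta,s)$ that do not involve $\kappa$. Also, $\dot L=\kappa Ps$. It
follows that $\dot s\,\partial_s\phi=O(\kappa s)+O_\kappa(s^2)$. Altogether,
\begin{equation}
\mathcal R=s\beta'e^{-\eta}
\left(-\sin\beta\,\partial_a+\cos\beta\,\partial_b\right)
+O(\kappa s)+O_\kappa(s^2). \label{error}
\end{equation}

A change of friction can absorb this error only where $\phi_t/s$ stays away
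from zero. We must therefore make the {\bf tails} exact. In the left tail,
where $a\leq\frac12$, the metric is flat and $u=0$. The equations for $a$,
$r_be^{ib}$, $r_a-3$, and $z$ are uncoupled and of the form
$c_t=c_{xx}-m^2c$, with $m=1$ for $a$ and $m=\kappa$ for the others. Write the
error in each as $se^{i\varphi}j(y,s)$, where $\varphi=b(t)$ for the complex
field and $\varphi=0$ otherwise. Both $j$ and $\dot\varphi/s$ are smooth up to
$s=0$, and all derivatives of $j$ decay exponentially as $y\to-\infty$.

Let $\zeta(y)$ fall from 1 to 0 as $A(y;0)$ goes from $\frac15$ to $\frac14$.
Add $se^{i\varphi}\zeta\gamma$ to the field, where
\begin{equation}
\gamma_t=\gamma_{yy}+s\gamma_y-(m^2-\kappa s^2+i\dot\varphi)\gamma+\zeta j
\label{tail}
\end{equation}
on the whole $y$ axis, and $\gamma=0$ at some fixed initial time. Substitution
shows that the error now vanishes wherever $\zeta=1$.

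The correction is smooth up to $s=0$. To see this, use
$\partial_t=-\kappa s^3\partial_s$ and apply $\partial_s^k\partial_y^l$ to
Eq.~(\ref{tail}). The derivative obeys the same equation, with real damping
$m^2-(3k+1)\kappa s^2$ and a source built from $j$ and from derivatives with
smaller $k$. The damping eventually exceeds $m^2/2$. Duhamel's formula and
induction on $k$ then bound every derivative uniformly in time, which gives
the smooth extension. The same estimate with the weight $e^{-\kappa y/2}$
gives uniform exponential decay.

At $s=0$, Eq.~(\ref{tail}) reduces to $m^2\gamma-\gamma_{yy}=\zeta j$, so
$|\gamma|\leq\sup|j|/m^2$ and $|\gamma_y|\leq\sup|j|/m$. There, $j=0$ for $a$,
$r_a$, and $z$; for $z$, use $R''=\kappa^2R$. For the complex field,
$j=R'-i(\dot b/s)R=O(\kappa^3)$. Thus $\gamma$ and $\gamma_y$ are $O(\kappa)$,
and the cutoff leaves Eq.~(\ref{error}) intact. The right tail is treated in
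the same way, with drift $s(1+\kappa P)$. The only other difference is that
$b$ has $m=e^{-P}$ and $j=O(\kappa)$, which again gives
$\gamma,\gamma_y=O(\kappa)$. From now on, $\phi$ is the corrected front.

Call the ``core'' the stretch from $a=\frac16$ in the left tail to
$b=-\frac16$ in the right. The error vanishes outside the core and near its
ends. Up to $O(\kappa)+O_\kappa(s)$, the speed $|\phi_t|/s$ is at least
$e^{-\eta}$ in the layer and at least $e^{-P}/6$ in the rest of the core. On
choosing first $\kappa$ and then $s$ small, Eq.~(\ref{error}) gives
\begin{equation}
|\mathcal R|\leq(3/P)\,|\phi_t| . \label{ratio}
\end{equation}

To turn this error into a {\bf friction}, we need to know that the value of
$\phi$ determines it. More precisely, outside any neighborhood of $\phi_2$ and
$\phi_0$, the quantities
\[
s,\qquad \phi_x,\qquad {\bf v}=\phi_t/s,\qquad {\bf e}=\mathcal R/s
\]
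are, at late times, the values of smooth fields on $N$ at the point
$\phi(x,t)$. There are three zones to check.

For $y_*\leq y\leq L-y_*$, we have $R'=\kappa(3-R)$ for both kinks. All four
quantities are then explicit smooth functions of $r_a$, $r_b$,
$s=z/(r_ar_b)$, and $\eta=Pu/\pi$.

For $y$ in a bounded interval ending at $y_*+1$, they and $\phi$ itself are
smooth functions of $y$, $s$, and the uncorrected angle $b$, up to $s=0$. At
$s=0$, the point $(R(y),b)\in\Sigma$ determines $y$ and $b$, while $z=0$ and
$\partial_sz=3R(y)\neq0$. The map $(y,s,b)\mapsto\phi$ is therefore an
embedding for small $s$, and the functions extend smoothly to $N$. The zone
at the right edge is the same, with $a$ and $b$ exchanged.

The zones are distinguished by the values of $r_a$ and $r_b$. A partition of
unity in these two variables joins the three extensions.

Near the closure of the core, ${\bf v}\neq0$, and we may define the symmetric
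tensor
\[
E=\frac{{\bf e}\otimes{\bf v}+{\bf v}\otimes{\bf e}}{|{\bf v}|^2}
-\frac{({\bf e}\cdot{\bf v})\,{\bf v}\otimes{\bf v}}{|{\bf v}|^4}.
\]
It satisfies $E{\bf v}={\bf e}$, and Eq.~(\ref{ratio}) gives $\|E\|\leq9/P$ on
the core. Cut $E$ off outside a thin neighborhood of the values of $\phi$ at
which $\mathcal R\neq0$. Then $E$ is smooth on $N$, $\|E\|<\delta$, and $\phi$
is an exact solution of
\begin{equation}
[1+E(\phi)]\,\phi_t=\nabla_x\phi_x-\nabla V(\phi). \label{curved}
\end{equation}

The remaining task is to obtain {\bf constant relaxation times}. Let $\Omega$
be a thin neighborhood of the compact set formed by $\mathcal T$ and the
closure of the range of $\phi$. We seek an embedding
$\Phi:\Omega\to\mathbb R^n$ with
\begin{equation}
d\Phi\cdot d\Phi=g,\qquad d\Phi\cdot\Gamma\,d\Phi=g+E . \label{embed}
\end{equation}
Near $\phi_2$ and $\phi_0$, we have not shown that $\phi$ determines $\phi_x$
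and $\phi_t$. We therefore ask that $\Phi$ be affine there and use only
components with $\tau=1$.

The part of $\Omega$ with $r_b<R(0)$ is flat and lies close to the $a$ axis.
Take orthonormal coordinates $\ell_1,\dots,\ell_6$ centered at $\phi_2$, with
the positive $a$ axis as their diagonal. With $h=1/100$, we have
$|\ell_i-\ell_1|<h$ when $\kappa$ is small and $\Omega$ is thin. Let
$\alpha(\ell_1)$ rise from 0 for $\ell_1\leq4h$ to $\pi/2$ for
$\ell_1\geq5h$. Do the same at $\phi_0$, using the negative $b$ axis, and set
$\alpha=\pi/2$ elsewhere. Since $6\sqrt6\,h<\frac16$, the tensor $E$ vanishes
wherever $\alpha<\pi/2$. Choose $\epsilon>0$ with $\epsilon|\alpha'|<1$, and
put
\[
g'=g-\epsilon^2d\alpha^2 .
\]
In each tail, $g'$ is again Euclidean, with $\ell_1$ replaced by
$\tilde\ell_1=\int_0^{\ell_1}(1-\epsilon^2\alpha'^2)^{1/2}d\ell$.

Let $c(\ell)$ be an embedded unit-speed arc in $\mathbb R^3\setminus\{0\}$ that
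is straight for $\ell\leq2h$ and lies on the sphere $|c|=\epsilon/\sqrt6$ for
$\ell\geq3h$. The map
\[
J_2=\big(c(\tilde\ell_1),c(\ell_2),\dots,c(\ell_6)\big)
\]
embeds the left tail and induces $g'$. It is affine for $\ell_1<h$ and has
$|J_2|=\epsilon$ for $\ell_1\geq4h$. Define $J_0$ likewise in the right tail.

Nash's theorem \cite{nash} states that every smooth Riemannian manifold has a
smooth isometric embedding in some $\mathbb R^k$. Apply it to the two metrics
$\frac12(g'\pm E/\delta)$, which are positive because $\|E\|<\delta$. After
shrinking $\Omega$ slightly, the images are bounded. Replace each Cartesian
coordinate by an embedded unit-speed arc on a sphere of radius
$\epsilon/\sqrt{2k}$. This gives embeddings $J_\pm$ with the same metrics and
with $|J_\pm|^2=\epsilon^2/2$. Now set
\[
\Phi=\big(\sin\alpha\,J_-,\ \cos\alpha\,J_2,\ \cos\alpha\,J_0,\
\sin\alpha\,J_+\big),
\]
extending each middle block by zero outside its own tail. Give the four blocks
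the relaxation times $1-\delta$, $1$, $1$, and $1+\delta$.

The lengths of the $J$'s are constant wherever $\alpha$ varies, so there are
no cross terms, and
\[
d\Phi\cdot d\Phi=\sin^2\!\alpha\,g'+\cos^2\!\alpha\,g'
+\epsilon^2d\alpha^2=g,\qquad
d\Phi\cdot(\Gamma-1)\,d\Phi=\sin^2\!\alpha\,E=E .
\]
This is Eq.~(\ref{embed}). The map is also one-to-one. The length of the last
block determines $\alpha$. If $\alpha>0$, then $J_+$ determines the point; if
$\alpha=0$, the nonzero middle block does.

Let $q=\Phi(\phi)$. By Eqs.~(\ref{curved}) and (\ref{embed}),
\begin{equation}
q_{xx}-\Gamma q_t=d\Phi\,\nabla V+\nu,\qquad
\nu={\rm II}(\phi_x,\phi_x)-(\Gamma\,d\Phi\,\phi_t)^\perp , \label{normal}
\end{equation}
where II is the second fundamental form and $\perp$ denotes the normal part.
Both terms in $\nu$ vanish in the affine zones. Elsewhere, $\phi_x$ and
$\phi_t$ are smooth fields, so $\nu$ is a smooth normal field on all of
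$\Omega$. On $\mathcal T$ we have $s=0$, and $\phi_x$ is the nonzero vector
(\ref{twist}) for $0\leq u\leq\pi$. Choose its extension to be nonzero around
the rest of the $u$ circle. Since $|\Phi|$ is constant near $\mathcal T$, we
then have $\Phi\cdot\nu=-|\phi_x|^2$ on $\mathcal T$, and $\nu\neq0$ there.

We can now write down the {\bf free energy}. Choose a function $\psi\geq0$ on
$\Omega$ that vanishes near $\mathcal T$ and is positive wherever $\nu=0$. For
a normal displacement ${\bf n}$ in a thin tube about $\Phi(\Omega)$, set
\[
f\big(\Phi(\phi)+{\bf n}\big)=V(\phi)+\nu\cdot{\bf n}
+\tfrac12\Lambda|{\bf n}|^2,\qquad
\Lambda=\frac{|\nu|^2+\psi}{2\sigma}.
\]
At ${\bf n}=0$, the gradient of $f$ is the right side of the first equation
in (\ref{normal}). Hence $q$ solves Eq.~(\ref{model}) exactly. Near the
boundary of the tube, use a cutoff to interpolate between $f$ and $|q|^2$. The
constant $\sigma>0$ is chosen last.

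Near $\phi_2$ and $\phi_0$, we have $\nu=0$, so their images are nondegenerate
minima, with $f_2=-\frac12$ and $f_0=-\frac12e^{-2P}$. Throughout the tube,
$f\geq V-\sigma$ before the interpolation, so phase 2 is the global minimum
when $\sigma$ is small. Near $\mathcal T$,
\[
f=V-\sigma+\tfrac12\Lambda\,|{\bf n}+\nu/\Lambda|^2 .
\]
There is thus a torus of minima, phase 1, with $f_1=-\sigma>f_0$. It lies at
distance $2\sigma/|\nu|$ from $\Phi(\mathcal T)$, which is the set that $q$
approaches inside the layer. Finally, $f(q)=V(\phi)\geq f_0$ for $y\geq0$,
while $f(q)\to f_2$ uniformly as $y\to-\infty$. Hence $X=X_L+O(1)$, and (B) is
proved, with $c_L=\sqrt{2/\kappa}$ and $c_R=(1+\kappa P)c_L$.

Table I collects the cases, and I should be plain about its limits. The smooth
model has many components, and its free energy is designed for the purpose and
depends on $\delta$. The two-angle model works over an open range of
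parameters, but I have not proved that it is the limit of a smooth one. In
neither case have I shown that the slow front is stable or that typical
initial states reach it. The exponent in (A) is optimal; the prefactor may not
be.

I began by asking how slowly a front can move and what it can contain. The
slowest relaxation does govern the answer, as Bechhoefer's estimates suggest,
but what it guarantees is a diffusion length rather than a velocity. A front
that moves this slowly can fill itself with a phase less stable than the one
it invades. Equation (\ref{threshold}) suggests where to look for such a
front: in a fluid whose intermediate phase has two soft angles that relax at
very different rates and are anchored differently by the neighboring phases.

\begin{thebibliography}{99}
\bibitem{blt} J. Bechhoefer, H. L\"owen, and L. S. Tuckerman,
Phys. Rev. Lett. {\bf 67}, 1266 (1991).
\bibitem{tb} L. S. Tuckerman and J. Bechhoefer,
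Phys. Rev. A {\bf 46}, 3178 (1992).
\bibitem{review} J. Bechhoefer, ``Nonequilibrium phenomena in liquid
crystals,'' arXiv preprint (May 1993).
\bibitem{fife} P. C. Fife and J. B. McLeod,
Arch. Ration. Mech. Anal. {\bf 65}, 335 (1977).
\bibitem{dgm} A. Ducrot, T. Giletti, and H. Matano,
Trans. Amer. Math. Soc. {\bf 366}, 5541 (2014).
\bibitem{risler} E. Risler, ``Global behaviour of bistable solutions for
gradient systems in one unbounded spatial dimension,'' arXiv:1604.02002.
\bibitem{relax} E. Risler, ``Global relaxation of bistable solutions for
gradient systems in one unbounded spatial dimension,'' arXiv:1604.00804.
\bibitem{evans} R. M. L. Evans, W. C. K. Poon, and M. E. Cates,
Europhys. Lett. {\bf 38}, 595 (1997).
\bibitem{soule} E. R. Soul\'e and A. D. Rey, arXiv:0904.4460.
\bibitem{glasner} K. Glasner and R. Almgren, Physica D {\bf 146}, 328 (2000).
\bibitem{muratov} C. B. Muratov,
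Discrete Contin. Dyn. Syst. B {\bf 4}, 867 (2004).
\bibitem{risler08} E. Risler,
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 25}, 381 (2008).
\bibitem{bos} F. Bethuel, G. Orlandi, and D. Smets,
J. Differential Equations {\bf 250}, 53 (2011).
\bibitem{tao} T. Tao, ``On the universality of potential well dynamics,''
arXiv:1707.02389; see also arXiv:1612.00526.
\bibitem{nash} J. Nash, Ann. of Math. {\bf 63}, 20 (1956).
\end{thebibliography}

\begin{table}[h]
\caption{Fronts in nonconserved Landau-Ginzburg models}
\begin{tabular}{lccc}
\hline
 & slowest advance & widening layer with $f_1>f_0$ & source\\
\hline
one order parameter & $t$ & no & \cite{fife}\\
several, equal $\tau_j$ & $t$ & no (generic $f$) & \cite{risler08,risler}\\
several, unequal $\tau_j$ & $t^{1/2}$ & possible & (A) and (B)\\
\hline
\end{tabular}
\end{table}

\end{document}
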